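\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath, amssymb, mathtools}
\usepackage{amsthm, thm-restate}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\newenvironment{claimproof}[1][Proof of the Claim.]{\proof[#1]}{\endproof}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\stw}{stw}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{The maximum twin-width of graphs of given strong tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Twin-width can be exponential in tree-width, but it is at most linear in strong tree-width, also known as tree-partition width.
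Heinrich and Ra{\ss}mann proved that graphs of strong tree-width $k$ have twin-width at most $\frac32k+o(k)$, and that Paley graphs attain the value $k$.

We determine the optimal constant, which lies strictly between $1$ and $\frac32$:
the maximum twin-width of a graph of strong tree-width at most $k$ is
\[\left(\frac{25363}{19776}+o(1)\right)k\approx 1.2825\,k.\]
The upper bound combines Ramsey's theorem with a random contraction sequence, and the lower bound is attained by a random graph whose bags form a star.
We also prove the explicit bound $\frac43k+5$, which holds for every $k$ and is achieved by a greedy algorithm.
\end{abstract}

\section{Introduction}
Twin-width was introduced by Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW} and describes how well a graph can be simplified by grouping vertices with similar neighborhoods.
Starting from the partition of the vertex set into singletons, one merges two parts at a time until a single part is left.
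The \emph{red degree} of a part counts the other parts towards which it has both an edge and a non-edge.
The \emph{twin-width} $\tww(G)$ of a graph $G$ is the least $d$ such that the merges can be carried out without any red degree exceeding $d$.

Classes of bounded tree-width, classes of bounded rank-width and proper minor-closed classes all have bounded twin-width.
Moreover, first-order model checking is fixed-parameter tractable once a sequence of merges with bounded red degrees is known~\cite{BKTW}.
Since the running time depends on these red degrees, it matters which bounds on twin-width can be extracted from other decompositions.

\subparagraph*{Motivation.}
A graph of tree-width $w$ has twin-width at most $3\cdot2^{w-1}$~\cite{JP}, and an exponential dependence is unavoidable~\cite{BD}.
The situation changes if the bags of the decomposition are required to be disjoint, with edges running only within a bag or between adjacent bags.
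This leads to the \emph{strong tree-width} $\stw(G)$ of Seese~\cite{Seese} and Halin~\cite{Halin}.
Heinrich and Ra{\ss}mann~\cite{HR} proved that every graph $G$ of strong tree-width $k$ satisfies
\begin{equation}\label{eq:HR}
\tww(G)\leq \frac32k+1+\frac12\left(\sqrt{k\ln k}+\sqrt{k}+2\ln k\right).
\end{equation}
They also showed that twin-width and strong tree-width coincide on Paley graphs.
Hence the best possible coefficient of $k$ in~\eqref{eq:HR} lies between $1$ and $\frac32$.
To our knowledge, neither end of this interval has been improved since.

\subparagraph*{Our results.}
We determine the best possible coefficient. Throughout the paper, let
\[\gamma\coloneqq\frac{25363}{19776}=1.28251\ldots\]

\begin{restatable}{theorem}{Upper}\label{thm:upper}
Every graph $G$ of strong tree-width at most $k$ satisfies
\[\tww(G)\leq\gamma k+o(k).\]
\end{restatable}

Here the error term depends only on $k$.
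Our second result shows that $\gamma$ cannot be lowered. In particular, twin-width can exceed strong tree-width by a constant factor.

\begin{restatable}{theorem}{Lower}\label{thm:lower}
For every sufficiently large $k$ there is a graph $G$ of strong tree-width at most $k$ and order $O(k\ln k)$ with
\[\tww(G)\geq\gamma k-O\left(k^{2/3}\ln k\right).\]
\end{restatable}

\begin{corollary}\label{cor:limit}
$\displaystyle\lim_{k\to\infty}\frac1k\max\{\tww(G)\colon\stw(G)\leq k\}=\frac{25363}{19776}$.
\end{corollary}

The error term in Theorem~\ref{thm:upper} comes from Ramsey's theorem and is small only for very large $k$.
We therefore add a bound with a slightly larger coefficient, which is smaller than~\eqref{eq:HR} for every $k\geq4$.

\begin{restatable}{theorem}{Explicit}\label{thm:explicit}
Every graph $G$ of strong tree-width at most $k$ satisfies
\[\tww(G)\leq\frac43k+5.\]
A contraction sequence of at most this width can be computed in polynomial time from a strong tree decomposition of width at most $k$.
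\end{restatable}

\subparagraph*{Contracting a bag next to its parent.}
As in~\cite{HR}, we work from the leaves to the root and contract each bag $B$ while its parent bag $A$ is still untouched.
The bound~\eqref{eq:HR} allows $k$ red edges towards $A$ and, separately, about $k/2$ red edges inside $B$.
We use that these two contributions need not be large at the same time.
A well-chosen small part has few red edges towards $A$, and by the time large parts are needed, few parts are left in $B$.

We first form pairs, then extend some of them to triples, and then merge the remaining pairs into quadruples.
Keeping many singletons for the triples makes the first triples expensive, and keeping few makes the first quadruples expensive.
The constant $\gamma$ is the point at which the two costs agree in a random graph.
This schedule, and the trade-off between its two critical moments, are due to Ahn, Chakraborti, Hendrey, Kim and Oum~\cite{ACHKO}, who used them to study the twin-width of $G(n,p)$.
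Two further steps are needed here.
For the upper bound, we show that no pair of adjacent bags is asymptotically harder than a random one.
For the lower bound, we show that nothing is gained by contracting the parent early or by merging vertices from different bags.
The idea of protecting a set of vertices from early contraction by attaching a large graph to it also appears in the construction of Bonnet and D\'epr\'es~\cite{BD}.

\subparagraph*{Further related work.}
Ahn, Hendrey, Kim and Oum~\cite{AHKO} proved that graphs of order $n$ have twin-width at most $n/2+O(\sqrt{n\ln n})$, which is the source of the error term in~\eqref{eq:HR}, and they determined the twin-width of Paley graphs.
Sparse random graphs are treated in~\cite{HNST}, and graphs of bounded VC-dimension in~\cite{BLS}.
For the relation between strong tree-width, tree-width and maximum degree, see~\cite{Wood,DKKW}.
Algorithms for finding strong tree decompositions are given in~\cite{BGJ}.

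\subparagraph*{Organization of the paper.}
Section~\ref{sec:prelims} fixes the notation and explains where the constant $\gamma$ comes from.
Theorems~\ref{thm:explicit} and~\ref{thm:upper} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelims}
We write $[n]\coloneqq\{1,\dots,n\}$. Sets of size two, three and four are called \emph{pairs}, \emph{triples} and \emph{quadruples}.

\subparagraph*{Graphs and partitions.}
Graphs are finite and simple.
Let $X$ be a non-empty set of vertices of a graph $G$.
We denote by $N^+(X)$ the set of vertices outside $X$ that are adjacent to all vertices of $X$, and by $N^-(X)$ the set of vertices outside $X$ that are adjacent to none of them.
The remaining vertices outside $X$ are said to \emph{split} $X$.
For $W\subseteq V(G)$, let
\[h_W(X)\coloneqq\left|W\cap\left(N^+(X)\cup N^-(X)\right)\right|.\]
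If $\cQ$ is a partition of a subset of $V(G)$, then $\rho(X,\cQ)$ denotes the number of parts of $\cQ$ that are contained in neither $N^+(X)$ nor $N^-(X)$.
Note that every part meeting $X$ is counted by $\rho(X,\cQ)$.

\subparagraph*{Twin-width.}
Two distinct parts $X$ and $Y$ of a partition of $V(G)$ are \emph{red neighbors} if there is both an edge and a non-edge between them, that is, if $Y$ is contained in neither $N^+(X)$ nor $N^-(X)$.
The \emph{red degree} of a part is its number of red neighbors.
A \emph{contraction sequence} of $G$ is a sequence of partitions of $V(G)$ that starts with the partition into singletons, merges two parts in each step, and ends with $\{V(G)\}$.
Its \emph{width} is the largest red degree that occurs, and $\tww(G)$ is the smallest width of a contraction sequence.
Passing to an induced subgraph does not increase twin-width~\cite{BKTW}.

Following~\cite{HR}, a \emph{$B$-contraction sequence} for $B\subseteq V(G)$ is defined in the same way, except that only subsets of $B$ are merged and the sequence ends when $B$ is a single part.
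The smallest width of such a sequence is denoted by $\tww_B(G)$.

\subparagraph*{Strong tree-width.}
A \emph{strong tree decomposition} of $G$ consists of a tree $T$ and a partition of $V(G)$ into \emph{bags} $B_t$, $t\in V(T)$, such that the ends of each edge of $G$ lie in the same bag or in the bags of two adjacent nodes.
Its \emph{width} is the size of a largest bag, and $\stw(G)$ is the smallest width of such a decomposition.

\subparagraph*{Probabilistic and Ramsey-theoretic tools.}
We use the following two classical results.

\begin{theorem}[Hoeffding~\cite{Hoeffding}]
If $Z$ is a sum of at most $n$ independent random variables with values in $[0,g]$, then
$\Pr[Z\geq\mathbb{E}Z+\lambda]$ and $\Pr[Z\leq\mathbb{E}Z-\lambda]$ are both at most $\exp(-2\lambda^2/(ng^2))$ for every $\lambda>0$.
\end{theorem}

\begin{theorem}[Ramsey~\cite{Ramsey}]
For all positive integers $a$, $c$ and $g$ there is an integer $M$ such that every $c$-coloring of the $a$-subsets of an $M$-set admits a $g$-set all of whose $a$-subsets have the same color.
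\end{theorem}

Moreover, if $C$ is a set of size $g\geq b$ and $Y$ is a uniformly random $b$-subset of $C$, then every $S\subseteq C$ satisfies
\begin{equation}\label{eq:sample}
\Pr[Y\subseteq S]\geq\left(\frac{|S|}{g}\right)^b-\frac{b(b-1)}{2g}.
\end{equation}
Indeed, $b$ independent uniform elements of $C$ contain a repetition with probability at most $\binom b2/g$, and conditioned on being distinct they form a uniformly random $b$-subset.

\subparagraph*{The constant $\gamma$.}
For a partition $\cQ$ of a set of size $n$ and an integer $a\geq2$, define
\[F_a(\cQ)\coloneqq1-2^{1-a}+\frac1n\sum_{Y\in\cQ}\left(1-2^{1-a|Y|}\right).\]
To see the meaning of this number, let $\cQ$ partition a bag of size $n$ whose parent bag consists of $n$ singletons, and let all edges be present independently with probability $\frac12$.
Then the expected red degree of a part of size $a$ is about $F_a(\cQ)\,n$.

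Two values are decisive. If $\cQ$ has $yn$ singletons and all other parts are pairs, then
\begin{equation}\label{eq:F3}
F_3(\cQ)=\frac34+\frac34y+\frac{31}{32}\cdot\frac{1-y}2=\frac{79}{64}+\frac{17}{64}y.
\end{equation}
If $\cQ$ has $yn$ triples and all other parts are pairs, then
\begin{equation}\label{eq:F4}
F_4(\cQ)=\frac78+\frac{2047}{2048}y+\frac{127}{128}\cdot\frac{1-3y}2=\frac{351}{256}-\frac{1001}{2048}y.
\end{equation}
The first expression increases with $y$, the second one decreases, and for $y=\frac{56}{309}$ both are equal to $\gamma$.
We also note that $\frac54<\gamma<\frac{31}{24}$.

\section{Upper bounds on the twin-width}\label{sec:upper}

\subsection{Reduction to two bags}
A \emph{$k$-link} $(H,A,B)$ is a graph $H$ together with a partition of its vertex set into two sets $A$ and $B$ of size $k$.
We think of $B$ as a bag and of $A$ as its parent.
The following lemma is essentially the contraction strategy of~\cite{HR}. We include a proof for completeness.

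\begin{lemma}\label{lem:reduction}
Let $d\geq k\geq1$ and suppose that $\tww_B(H)\leq d$ for every $k$-link $(H,A,B)$.
Then every graph $G$ with $\stw(G)\leq k$ satisfies $\tww(G)\leq d+1$.
\begin{proof}
Take a strong tree decomposition of width at most $k$.
By adding isolated vertices, we may assume that all bags have size exactly $k$ and that the tree is rooted at a leaf whose bag consists of isolated vertices.
For a node $t$, let $V_t$ be the union of the bags of $t$ and its descendants.
Algorithm~\ref{alg:collapse} turns $V_t$ into a single part; a merge with the empty set is understood to leave the partition unchanged.

\begin{algorithm}[ht]
\caption{\textsc{Collapse}($t$), for a node $t$ with parent $p$}\label{alg:collapse}
$Z_t\gets\emptyset$\\
\ForEach{child $c$ of $t$}{
  \textsc{Collapse}($c$)\\
  merge $V_c$ into $Z_t$
}
apply a $B_t$-contraction sequence of $G[B_p\cup B_t]$ of width at most $d$\label{line:bag}\\
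merge $B_t$ and $Z_t$
\end{algorithm}

We run the algorithm on the only child of the root.
Afterwards $k+1$ parts are left, and we merge them arbitrarily.
It remains to bound the red degree of a part $X$ during the algorithm.

Assume first that $X$ is a union of sets $V_c$ for some children $c$ of a common node $t$.
Then all neighbors of $X$ outside $X$ lie in $B_t$, so the red degree of $X$ is at most $k$.

Every other part $X$ is contained in a bag $B_t$. We may assume that $t$ is not the root, and we denote its parent by $p$.
If the current partition was produced by Line~\ref{line:bag} of the call for $t$, then $B_p$ consists of singletons.
Thus $X$ has at most $d$ red neighbors in $B_p\cup B_t$, and the only other candidate is $Z_t$.
Otherwise, both $B_t$ and $B_p$ consist of singletons.
Apart from $Z_t$, every red neighbor of $X$ then meets the bag $B_c$ of the child $c$ that is currently being processed, if there is one.
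There is no such red neighbor before Line~\ref{line:bag} of the call for $c$, there are at most $d$ during this line, and there is at most one after it.
In all cases, the red degree of $X$ is at most $d+1$.
\end{proof}
\end{lemma}

We describe a $B$-contraction sequence of a $k$-link by the partitions $\cQ$ of $B$ that it runs through.
Two singletons are never red neighbors, and there are at most $k/2$ parts that are not singletons.
Hence singletons always have red degree at most $k/2$, and we ignore them for the rest of this section.
The red degree of a part $X\in\cQ$ is
\begin{equation}\label{eq:reddeg}
k-h_A(X)+\rho(X,\cQ)-1\leq k-h_A(X)+|\cQ|-1.
\end{equation}

\subsection{An explicit bound}
We start with the simpler of our two contraction sequences.
For $X\subseteq B$, let $\sigma(X)\coloneqq k-h_A(X)$ be the number of vertices of $A$ that split $X$.
The next lemma is a variant of an averaging argument from~\cite{AHKO}.

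\begin{lemma}\label{lem:average}
Let $(H,A,B)$ be a $k$-link. Every set $S\subseteq B$ of size $\ell\geq3$ contains a pair $X$ and a triple $D$ with
\[\sigma(X)\leq\frac k2+\frac{k}{2(\ell-1)}\qquad\text{and}\qquad\sigma(D)\leq\frac{3k}4+\frac{3k}{4(\ell-1)}.\]
\begin{proof}
A vertex of $A$ with $j$ neighbors in $S$ splits $j(\ell-j)$ pairs and $j(\ell-j)(\ell-2)/2$ triples in $S$.
As $j(\ell-j)\leq\ell^2/4$, these are fractions of at most $\frac12\cdot\frac{\ell}{\ell-1}$ and $\frac34\cdot\frac{\ell}{\ell-1}$ of all pairs and triples, respectively.
The claim follows by averaging.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:greedy}
Every $k$-link $(H,A,B)$ satisfies $\tww_B(H)\leq\frac43k+4$.
\begin{proof}
By~\eqref{eq:reddeg}, if a part $X$ is created by a merge in a partition of $B$ with $n$ parts, then for as long as it exists, its red degree is at most
\begin{equation}\label{eq:creation}
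\sigma(X)+n-2.
\end{equation}
For $k\leq9$ this is at most $2k-2\leq\frac43k+4$.
So let $k\geq10$ and set $z\coloneqq\lfloor k/6\rfloor\geq(k-5)/6$.
The sequence has five phases.

\smallskip\noindent\emph{Phase 1.}
Choose disjoint triples $D_1,\dots,D_z$ one after the other, each by applying Lemma~\ref{lem:average} to the vertices of $B$ not chosen so far.
There are always at least $k/2+3$ such vertices, so $\sigma(D_i)\leq\frac34k+\frac32$.

For a pair $Y$, let $\sigma'(Y)$ be the number of vertices of $B$ that split $Y$.
A vertex outside $D_i$ splits two of the three pairs in $D_i$ if it splits $D_i$, and none otherwise.
A vertex of $D_i$ splits at most one of them.
By averaging, there is a pair $Y_i\subseteq D_i$ with
\[\sigma(Y_i)+\tfrac12\sigma'(Y_i)\leq\tfrac23\sigma(D_i)+\tfrac13k\leq\tfrac56k+1.\]
We merge the two vertices of $Y_i$ for each $i$.
A red neighbor of $Y_i$ inside $B$ contains a vertex that splits $Y_i$, or at least two vertices that do not.
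Hence the red degree of $Y_i$ never exceeds
$\sigma(Y_i)+\sigma'(Y_i)+\frac12(k-2-\sigma'(Y_i))\leq\frac43k$.

\smallskip\noindent\emph{Phase 2.}
Let $\ell$ be the current number of singletons in $B\setminus\bigcup_iD_i$. Its initial value is $\ell_0\coloneqq k-3z\geq k/2$.
While $\ell\geq3$, we merge two of these singletons, chosen by Lemma~\ref{lem:average}.
Before such a merge, $B$ has $2z+(\ell_0-\ell)/2+\ell=(k+z+\ell)/2$ parts.
So by~\eqref{eq:creation}, the red degree of the new pair is at most
\[\varphi(\ell)\coloneqq\frac k2+\frac k{2(\ell-1)}+\frac{k+z+\ell}2-2.\]
We have $\varphi(3)=\frac54k+\frac{z-1}2\leq\frac43k$ and $\varphi(\ell_0)\leq\frac32k-z-2+\frac k{k-2}\leq\frac43k+1$.
Since $\varphi$ is convex, it is at most $\frac43k+1$ throughout the phase.
At the end, $B$ has at most $(k+z)/2+1\leq\frac7{12}k+1$ parts.

\smallskip\noindent\emph{Phase 3.}
For each $i$, we merge $Y_i$ with the third vertex of $D_i$.
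By~\eqref{eq:creation}, the red degree of $D_i$ is at most $\frac34k+\frac32+\frac7{12}k-1=\frac43k+\frac12$.
Afterwards, $B$ has at most $(k-z)/2+1\leq\frac5{12}k+\frac{17}{12}$ parts.

\smallskip\noindent\emph{Phase 4.}
Call a pair from Phase~2 \emph{early} if $\ell\geq k/6+1$ held when it was chosen.
As $k/6+1>2$, there are at least $(\ell_0-k/6-1)/2\geq k/6-\frac12$ early pairs.
Each early pair $X$ satisfies $h_A(X)\geq k/2-3$.

Consider nine early pairs $X_1,\dots,X_9$.
For $w\in A$ and $*\in\{+,-\}$, let $\mu_w^*$ be the number of indices $i$ with $w\in N^*(X_i)$.
Since $\binom\mu2\geq2\mu-3$ for all integers $\mu\geq0$, we get
\[\sum_{i<j}h_A(X_i\cup X_j)=\sum_{w,*}\binom{\mu_w^*}2\geq2\sum_{i=1}^9h_A(X_i)-6k\geq3k-54.\]
Thus one of the $36$ quadruples $X_i\cup X_j$ satisfies $\sigma(X_i\cup X_j)\leq\frac{11}{12}k+\frac32$, and we merge $X_i$ and $X_j$.
By~\eqref{eq:creation}, the red degree of the new part is at most $\frac43k+\frac{11}{12}$.
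We repeat this until at most eight early pairs are left.
This takes at least $\frac1{12}k-\frac{17}4$ merges, so it leaves at most $\frac13k+\frac{17}3$ parts in $B$.

\smallskip\noindent\emph{Phase 5.}
We merge the remaining parts of $B$ arbitrarily.
By~\eqref{eq:creation}, the new parts have red degree at most $k+\frac13k+\frac{11}3<\frac43k+4$.
\end{proof}
\end{lemma}

\Explicit*
\begin{proof}
The bound follows from Lemmas~\ref{lem:reduction} and~\ref{lem:greedy}.
Every choice in the proof of Lemma~\ref{lem:greedy} can be made by inspecting all subsets of $B$ of size at most four, so the sequence can be found in polynomial time.
\end{proof}

\subsection{Clusters and templates}
To reach the constant $\gamma$, we also have to count the parts of $B$ that are \emph{not} red neighbors of a given part.
This requires parts that behave well with respect to both $A$ and $B$, and that at the same time are distributed randomly.
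We achieve this by cutting $B$ into clusters in which every small subset behaves well, so that we are free to choose the parts at random within each cluster.

\begin{lemma}\label{lem:clusters}
For every integer $g\geq6$ there is an integer $M$ with the following property.
For every $k$-link $(H,A,B)$ with $k\geq g^2$, all but fewer than $M$ vertices of $B$ can be partitioned into sets of size $g$, called \emph{clusters}, such that every subset $X$ of a cluster with $2\leq|X|\leq6$ satisfies
\begin{equation}\label{eq:good}
h_W(X)\geq\left(2^{1-|X|}-\frac{31}g\right)k\qquad\text{for both }W=A\text{ and }W=B.
\end{equation}
\begin{proof}
Color each $X\subseteq B$ with $2\leq|X|\leq6$ by the set of those $W\in\{A,B\}$ for which the inequality in~\eqref{eq:good} holds.
Applying Ramsey's theorem five times, we find $M=M(g)$ such that every $M$-subset of $B$ contains a $g$-set $C$ in which the color of a subset depends only on its size.
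We show that every such set $C$ can serve as a cluster.
The lemma then follows by removing clusters for as long as at least $M$ vertices remain.

Fix $a\in\{2,\dots,6\}$ and $W\in\{A,B\}$, and let $X$ be a uniformly random $a$-subset of $C$.
If $w\in W\setminus C$ has $\alpha g$ neighbors in $C$, then by~\eqref{eq:sample} and convexity,
\[\Pr\left[w\in N^+(X)\cup N^-(X)\right]\geq\alpha^a+(1-\alpha)^a-\frac{30}g\geq2^{1-a}-\frac{30}g.\]
Since $|W\cap C|\leq g\leq k/g$, the expectation of $h_W(X)$ is at least $(2^{1-a}-31/g)k$.
So the inequality in~\eqref{eq:good} holds for some $a$-subset of $C$, and hence for all of them.
\end{proof}
\end{lemma}

All clusters will be contracted according to the same template.

\begin{lemma}\label{lem:template}
Let $g$ be a positive multiple of $1236$.
There are partitions $\cR_0,\dots,\cR_J$ of $[g]$, each obtained from the previous one by merging two parts, such that
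\begin{enumerate}
\item $\cR_0$ is the partition into singletons,
\item $\cR_J$ has at most $g/4$ parts, each of size at most $6$, and
\item $F_a(\cR_{j-1})\leq\gamma$ whenever $j\in[J]$, $a\geq2$, and $\cR_j$ has a part of size at least $a$.
\end{enumerate}
\begin{proof}
Write $g=1236q$. We proceed in the following four stages.
\begin{center}
\begin{tabular}{c|l|l|c}
stage & parts at the start & merges & largest size\\\hline
1 & $1236q$ singletons & $506q$ times singleton with singleton & 2\\
2 & $224q$ singletons, $506q$ pairs & $224q$ times singleton with pair & 3\\
3 & $282q$ pairs, $224q$ triples & $141q$ times pair with pair & 4\\
4 & $224q$ triples, $141q$ quadruples & $112q$ times triple with triple & 6
\end{tabular}
\end{center}
In the end there are $253q\leq g/4$ parts, which gives the second property.

For the third property, note that $F_a(\cR)$ increases with $a$.
Moreover, for $a\geq2$ a merge does not increase $F_a$, because it replaces two terms of the sum, each at least $\frac12$, by one term that is at most $1$.
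It therefore suffices to evaluate $F_a$ at the start of each stage, where $a$ is the entry in the last column.
In Stage~1 we get $F_2=1$.
Since $\frac{224}{1236}=\frac{56}{309}$, equations~\eqref{eq:F3} and~\eqref{eq:F4} give $F_3=\gamma$ in Stage~2 and $F_4=\gamma$ in Stage~3.
In Stage~4 we have $F_6\leq\frac{31}{32}+\frac{365}{1236}<1.27<\gamma$.
\end{proof}
\end{lemma}

\subsection{The asymptotically optimal bound}
We now copy the template into every cluster in a random way.
Convexity shows that any irregularity of the graph can only lower the expected red degrees.

\Upper*
\begin{proof}
Fix a positive multiple $g$ of $1236$.
We show that if $k$ is sufficiently large in terms of $g$, then every $k$-link $(H,A,B)$ satisfies
\[\tww_B(H)\leq\left(\gamma+\frac{71}g\right)k.\]
As $g$ can be chosen arbitrarily large, the theorem then follows from Lemma~\ref{lem:reduction}.

Let $M$ be given by Lemma~\ref{lem:clusters}, assume that $k\geq\max(g^2,gM)$, and let $C_1,\dots,C_r$ be the clusters.
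Then $r\leq k/g$, and at most $k/g$ vertices of $B$ lie in no cluster.
Call a set $X$ \emph{admissible} if it is contained in a cluster and $2\leq|X|\leq6$.
Let $\cR_0,\dots,\cR_J$ be given by Lemma~\ref{lem:template}.
For bijections $\pi_i\colon[g]\to C_i$, $i\in[r]$, let $\cQ_j$ be the partition of $B$ that consists of the sets $\pi_i(Y)$ with $i\in[r]$ and $Y\in\cR_j$, together with a singleton for each vertex outside the clusters.

\begin{claim*}
If $k$ is sufficiently large, then the bijections can be chosen such that every admissible set $X$ and every $j\in\{0,\dots,J\}$ satisfy
\[\rho(X,\cQ_j)\leq\frac kg\sum_{Y\in\cR_j}\left(1-2^{1-|X||Y|}\right)+\frac{39k}g.\]
\begin{claimproof}
Choose the bijections independently and uniformly at random.
Fix $X$ and $j$, and write $a\coloneqq|X|$ and $\alpha_i^\pm\coloneqq|N^\pm(X)\cap C_i|/g$.
By~\eqref{eq:good} for $W=B$, the mean of the $2r$ numbers $\alpha_i^\pm$ is at least
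\[\frac{h_B(X)-k/g}{2rg}\geq2^{-a}-\frac{16}g>0.\]
Jensen's inequality now yields, for every integer $b\geq1$,
\[\sum_{i=1}^r\left((\alpha_i^+)^b+(\alpha_i^-)^b\right)\geq2r\left(2^{-a}-\frac{16}g\right)^b\geq r\left(2^{1-ab}-\frac{32b}g\right).\]

Let $Y\in\cR_j$ have size $b\leq6$. Then $\pi_i(Y)$ is a uniformly random $b$-subset of $C_i$.
By~\eqref{eq:sample}, it is contained in $N^+(X)$ or in $N^-(X)$ with probability at least $(\alpha_i^+)^b+(\alpha_i^-)^b-5b/g$.
Hence the expected number of indices $i$ for which this fails is at most $r(1-2^{1-ab}+37b/g)$.

Let $Z_i$ be the number of parts of $\cQ_j$ inside $C_i$ that are counted by $\rho(X,\cQ_j)$, and let $Z\coloneqq Z_1+\dots+Z_r$.
The sizes of the parts of $\cR_j$ add up to $g$, so summing over $Y$ gives
\[\mathbb{E}Z\leq\frac kg\sum_{Y\in\cR_j}\left(1-2^{1-a|Y|}\right)+\frac{37k}g.\]
The variables $Z_i$ are independent and take values in $[0,g]$.
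By Hoeffding's inequality, $Z$ exceeds $\mathbb{E}Z+k/g$ with probability at most $\exp(-2k/g^3)$.
There are at most $gk^6$ choices of $X$ and $j$, so for large $k$ there are bijections for which this happens for none of them.
Finally, the vertices outside the clusters contribute at most $k/g$ to $\rho(X,\cQ_j)$.
\end{claimproof}
\end{claim*}

Fix bijections as in the claim.
For $j=1,\dots,J$, we pass from $\cQ_{j-1}$ to $\cQ_j$ by $r$ merges, one in each cluster.
Let $\cQ$ be a partition that arises on the way, and let $X\in\cQ$ have size $a\geq2$.
Then $X$ is admissible, and $\cR_j$ has a part of size at least $a$.
A merge creates only one new part, so $\rho(X,\cQ)\leq\rho(X,\cQ_{j-1})+r$.
By~\eqref{eq:reddeg}, by~\eqref{eq:good} for $W=A$, and by the claim, the red degree of $X$ is at most
\[\left(1-2^{1-a}+\frac{31}g\right)k+\frac kg\sum_{Y\in\cR_{j-1}}\left(1-2^{1-a|Y|}\right)+\frac{40k}g
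=\left(F_a(\cR_{j-1})+\frac{71}g\right)k.\]
By Lemma~\ref{lem:template}, this is at most $(\gamma+71/g)k$.

The partition $\cQ_J$ has at most $k/4+k/g$ parts, which we merge arbitrarily.
By~\eqref{eq:reddeg}, all red degrees are now at most $(\frac54+\frac1g)k$, which is less than $(\gamma+71/g)k$.
\end{proof}

\section{Graphs of large twin-width}\label{sec:lower}
In this section, $k$ is sufficiently large and all constants hidden by the $O$-notation are absolute.

\subsection{A star of random bags}
We set
\[\eps\coloneqq k^{-1/3}\ln k,\qquad s\coloneqq\lceil\ln k\rceil,\qquad m\coloneqq12s,\qquad L\coloneqq\lceil k^{2/3}\rceil.\]
These parameters satisfy
\begin{equation}\label{eq:parameters}
2^{1-s}\leq\eps,\qquad4L\leq\eps k,\qquad sL\leq2\eps k,\qquad L\eps^2\geq\ln^2k.
\end{equation}
Let $A,B_1,\dots,B_m$ be disjoint sets of size $k$, and let $U\coloneqq B_1\cup\dots\cup B_m$.
We define a random graph $G$ on $A\cup U$.
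Each pair inside one of the sets $B_i$, and each pair with one vertex in $A$ and one in $U$, is an edge independently with probability $\frac12$.
There are no other edges.
The star with central bag $A$ and leaf bags $B_1,\dots,B_m$ shows that $\stw(G)\leq k$.

A contraction sequence may be tailored to a few of its parts, so we cannot expect every part to have a typical red degree.
Property~(P3) below says that among any $L$ disjoint sets there is a typical one, whichever partition is used.
Union bounds of this kind are also used in~\cite{ACHKO}.

\begin{lemma}\label{lem:random}
With probability tending to $1$ as $k\to\infty$, the graph $G$ has the following properties.
\begin{enumerate}
\item[\textup{(P1)}] Every $X\subseteq U$ with $1\leq|X|\leq s$ satisfies $h_A(X)\leq(2^{1-|X|}+\eps)k$. If $X\subseteq B_i$, then the same bound holds for $h_{B_i}(X)$.
\item[\textup{(P2)}] For every $p\in A$ and every vertex $v\neq p$, at least $mk/3$ vertices of $U$ split $\{p,v\}$.
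\item[\textup{(P3)}] Let $i\in[m]$, let $\cQ$ be a partition of $B_i$, and let $a\in\{1,3,4\}$.
Every family of $L$ pairwise disjoint $a$-subsets of $B_i$ has a member $X$ such that each of $N^+(X)$ and $N^-(X)$ contains at most
\[\sum_{Y\in\cQ}2^{-a|Y|}+2\eps k\]
parts of $\cQ$.
\end{enumerate}
\begin{proof}
For a fixed set $X$, each of the numbers in (P1) is a sum of at most $k$ independent indicator variables with mean $2^{1-|X|}$.
By Hoeffding's inequality, it violates the bound with probability at most $\exp(-2\eps^2k)=\exp(-2k^{1/3}\ln^2k)$.
There are at most $(mk)^s=\exp(O(\ln^2k))$ sets $X$.

For (P2), fix $p$ and $v$.
The vertices of $U\setminus\{v\}$ split $\{p,v\}$ independently with probability $\frac12$, because their adjacencies to $p$ are random.
So fewer than $mk/3$ of them do so with probability at most $\exp(-\Omega(mk))$, and there are only $O(mk^2)$ choices of $p$ and $v$.

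For (P3), fix $i$, $\cQ$, $a$ and a family $\mathcal{F}$.
At most $4L\leq\eps k$ parts of $\cQ$ meet a member of $\mathcal{F}$. Let $\cQ^\circ$ be the set of all other parts.
For fixed $X\in\mathcal{F}$ and $*\in\{+,-\}$, the events $Y\subseteq N^*(X)$ with $Y\in\cQ^\circ$ are independent and have probabilities $2^{-a|Y|}$.
Call $X$ \emph{bad} if, for one of the two signs, more than $\sum_{Y\in\cQ^\circ}2^{-a|Y|}+\eps k$ of these events occur.
A member that is not bad has the required property.
By Hoeffding's inequality, $X$ is bad with probability at most $2\exp(-2\eps^2k)\leq\exp(-\eps^2k)$.

Whether $X$ is bad depends only on the pairs between $X$ and $\bigcup\cQ^\circ$, and these sets of pairs are disjoint for distinct members of $\mathcal{F}$.
Hence all members are bad with probability at most $\exp(-L\eps^2k)\leq\exp(-k\ln^2k)$.
The number of choices of $i$, $\cQ$, $a$ and $\mathcal{F}$ is at most $3m\cdot k^k\cdot k^{4L}=\exp(O(k\ln k))$, so a union bound completes the proof.
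\end{proof}
\end{lemma}

From now on, $G$ is a fixed graph with these three properties.
Applying (P1) to a subset of size $s$ and using~\eqref{eq:parameters}, we see that every $X\subseteq U$ with $|X|\geq s$ satisfies
\begin{equation}\label{eq:large}
h_A(X)\leq2\eps k,\qquad\text{and}\qquad h_{B_i}(X)\leq2\eps k\quad\text{if }X\subseteq B_i.
\end{equation}

\subsection{Contractions within a bag}
Let $\cP_0,\cP_1,\dots$ be a contraction sequence of $G$, and let $d$ be its width.
Let $\tau$ be the last index such that every vertex of $A$ forms a singleton of $\cP_\tau$.
For $i\in[m]$ and $t\leq\tau$, let $\cQ^i_t$ be the partition of $B_i$ into its non-empty intersections with the parts of $\cP_t$.
From one index to the next, this partition either stays the same or changes by a single merge.

If $X$ is a non-empty subset of a part of $\cQ^i_t$, then
\begin{equation}\label{eq:trace}
d\geq k-h_A(X)+\rho(X,\cQ^i_t)-1.
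\end{equation}
Indeed, let $Z$ be the part of $\cP_t$ that contains $X$.
Every vertex of $A$ that splits $X$ forms a red neighbor of $Z$.
So does every part of $\cP_t$ other than $Z$ whose intersection with $B_i$ is counted by $\rho(X,\cQ^i_t)$.

We call a partition of $B_i$ \emph{fine} if it has no part of size at least $s$ and fewer than $L$ parts of size at least $4$.
We distinguish two cases, according to whether all bags are still finely partitioned at time $\tau$.

\begin{lemma}\label{lem:within}
If $\cQ^i_\tau$ is not fine for some $i\in[m]$, then $d\geq(\gamma-O(\eps))k$.
\begin{proof}
Let $t\leq\tau$ be the first index such that $\cQ\coloneqq\cQ^i_t$ is not fine.
As $\cQ$ arises from a fine partition by one merge, it has at most $L$ parts of size at least $4$, each of size less than $2s$.
By~\eqref{eq:parameters}, these parts cover $O(\eps k)$ vertices.
In particular, $|\cQ|\geq(\frac13-O(\eps))k$.

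If $\cQ$ has a part $X$ of size at least $s$, then $\rho(X,\cQ)\geq|\cQ|-h_{B_i}(X)$.
Together with~\eqref{eq:large} and~\eqref{eq:trace}, this gives $d\geq(\frac43-O(\eps))k$, and we are done.

So we may assume that all parts of $\cQ$ have size less than $s$ and that exactly $L$ of them have size at least $4$.
Let $t'\leq t$ be the first index such that $\cQ'\coloneqq\cQ^i_{t'}$ has at least $L$ parts of size at least $3$.
Then $\cQ'$ has exactly $L$ such parts, and they have size less than $s$ because $\cQ'$ refines $\cQ$.
Let $x_bk$ and $x'_bk$ be the numbers of parts of size $b$ in $\cQ$ and $\cQ'$, respectively.
By~\eqref{eq:parameters},
\begin{equation}\label{eq:profiles}
x'_1+2x'_2\geq1-2\eps,\qquad x_1+2x_2+3x_3\geq1-2\eps,\qquad x_3\leq x'_1+\eps.
\end{equation}
The last inequality holds because every triple in $\cQ$ either is one of the at most $L$ triples in $\cQ'$ or contains a singleton of $\cQ'$.

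Choose a triple inside each of the $L$ parts of $\cQ'$ of size at least $3$.
By (P3), one of these triples $X$ satisfies
\[\rho(X,\cQ')\geq\sum_{Y\in\cQ'}\left(1-2^{1-3|Y|}\right)-4\eps k.\]
With (P1) and~\eqref{eq:trace}, we obtain $d\geq(F_3(\cQ')-6\eps)k$.
The same argument, applied to quadruples inside the $L$ parts of $\cQ$ of size at least $4$, gives $d\geq(F_4(\cQ)-6\eps)k$.
All terms in the definition of $F_a$ are non-negative, so~\eqref{eq:profiles} yields
\begin{align*}
F_3(\cQ')&\geq\frac34+\frac34x'_1+\frac{31}{32}x'_2
\geq\frac{79}{64}+\frac{17}{64}x'_1-O(\eps)
\geq\frac{79}{64}+\frac{17}{64}x_3-O(\eps),\\
F_4(\cQ)&\geq\frac78+\frac{127}{256}(x_1+2x_2)+\frac{2047}{2048}x_3
\geq\frac{351}{256}-\frac{1001}{2048}x_3-O(\eps),
\end{align*}
where the second line uses $\frac78\geq\frac{127}{256}$ for the coefficient of $x_1$.
These are the expressions from~\eqref{eq:F3} and~\eqref{eq:F4} with $y=x_3$.
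The first is at least $\gamma-O(\eps)$ if $x_3\geq\frac{56}{309}$, and the second is at least $\gamma-O(\eps)$ otherwise.
\end{proof}
\end{lemma}

\subsection{Contractions across bags}
It remains to consider sequences that touch $A$ while all leaf bags are still finely partitioned.
Such a sequence must have formed large parts that meet several bags, and these are even more expensive.

\begin{lemma}\label{lem:across}
If $\cQ^i_\tau$ is fine for every $i\in[m]$, then $d\geq(\frac{31}{24}-O(\eps))k$.
\begin{proof}
We may assume that $d+1\leq2k$.
By the choice of $\tau$, the next step merges a singleton $\{p\}$ with $p\in A$ and another part $P$ of $\cP_\tau$. Pick $v\in P$.
Every vertex that splits $\{p,v\}$ lies in $P$ or in a red neighbor of the new part $P\cup\{p\}$.
By (P2), there are thus at most $2k$ parts of $\cP_\tau$ that together cover at least $mk/3=4sk$ vertices of $U$.
Those of size less than $s$ cover at most $2sk$ vertices.
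Hence at least $2sk=mk/6$ vertices of $U$ lie in parts of $\cP_\tau$ of size at least $s$, and some bag $B_i$ contains at least $k/6\geq L$ of these vertices.

Apply (P3) with $a=1$ to $\cQ\coloneqq\cQ^i_\tau$ and to $L$ of these vertices.
We obtain one of them, say $u$, such that the number of parts of $\cQ$ that contain a neighbor of $u$ but not $u$ itself is at least
\[\sum_{Y\in\cQ}\left(1-2^{-|Y|}\right)-2\eps k-1\geq\frac7{24}(k-sL)-2\eps k-1=\left(\frac7{24}-O(\eps)\right)k.\]
Here we used that $1-2^{-b}\geq\frac7{24}b$ for $b\in\{1,2,3\}$, and that the parts of size at most $3$ in a fine partition cover at least $k-sL$ vertices.

Let $Z\subseteq U$ be the part of $\cP_\tau$ that contains $u$.
We have $|Z|\geq s$, but $|Z\cap B_i|<s$ because $\cQ$ is fine.
So $Z$ contains a vertex of another leaf bag, and this vertex has no neighbor in $B_i$.
Consequently, every other part of $\cP_\tau$ that contains a neighbor of $u$ in $B_i$ is a red neighbor of $Z$.
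By~\eqref{eq:large}, at least $(1-2\eps)k$ singletons in $A$ are red neighbors of $Z$ as well.
In total, $Z$ has red degree at least $(\frac{31}{24}-O(\eps))k$.
\end{proof}
\end{lemma}

\Lower*
\begin{proof}
Let $G$ be a graph with the properties from Lemma~\ref{lem:random}.
It has strong tree-width at most $k$ and order $(m+1)k=O(k\ln k)$.
Since $\frac{31}{24}>\gamma$, Lemmas~\ref{lem:within} and~\ref{lem:across} show that every contraction sequence of $G$ has width at least $\gamma k-O(\eps k)$.
Finally, $\eps k=k^{2/3}\ln k$.
\end{proof}

Corollary~\ref{cor:limit} follows by combining Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\begin{remark}
The corollary remains true for graphs of strong tree-width exactly $k$.
A clique is always contained in the union of two adjacent bags, so $\stw(K_{2k})=k$, and we can add a disjoint copy of $K_{2k}$ to the graph $G$ above.
\end{remark}

\section{Conclusion and further research}
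We showed that the maximum twin-width of a graph of strong tree-width at most $k$ is $(\gamma+o(1))k$ with $\gamma=\frac{25363}{19776}$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
This maximum is asymptotically attained by graphs whose decomposition tree is a star with $O(\ln k)$ leaves.
We also gave a polynomial-time algorithm that achieves width $\frac43k+5$ for every $k$ (Theorem~\ref{thm:explicit}).

The second-order term remains open.
Our lower bound is within $O(k^{2/3}\ln k)$ of $\gamma k$, whereas the relative error in our upper bound tends to zero very slowly.
Is there a constant $\delta>0$ such that $\tww(G)\leq\gamma k+O(k^{1-\delta})$ whenever $\stw(G)\leq k$?
Moreover, our construction relies on a node of large degree to keep the central bag from being contracted.
It would be interesting to know the optimal constant when the decomposition tree is required to be a path.

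\begin{thebibliography}{99}

\bibitem{ACHKO}
J.~Ahn, D.~Chakraborti, K.~Hendrey, D.~Kim, and S.~Oum.
Twin-width of random graphs.
\emph{Random Structures \& Algorithms}, 65, 2024. arXiv:2212.07880.

\bibitem{AHKO}
J.~Ahn, K.~Hendrey, D.~Kim, and S.~Oum.
Bounds for the twin-width of graphs.
\emph{SIAM Journal on Discrete Mathematics}, 36, 2022. arXiv:2110.03957.

\bibitem{BLS}
T.~Biedl, T.~LaGrange, and S.~Spirkl.
The twin-width of graphs of bounded VC-dimension.
arXiv:2606.21640, 2026.

\bibitem{BGJ}
H.~L. Bodlaender, C.~Groenland, and H.~Jacob.
On the parameterized complexity of computing tree-partitions.
\emph{Discrete Mathematics \& Theoretical Computer Science}, 26(3), 2025.

\bibitem{BD}
\'E.~Bonnet and H.~D\'epr\'es.
Twin-width can be exponential in treewidth.
\emph{Journal of Combinatorial Theory, Series B}, 161, 2023. arXiv:2204.07670.

\bibitem{BKTW}
\'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
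Twin-width I: tractable FO model checking.
\emph{Journal of the ACM}, 69(1), 2022.

\bibitem{DKKW}
M.~Distel, N.~Kaul, R.~Kaul, and D.~R. Wood.
Tree-partitions and small-spread tree-decompositions.
arXiv:2604.05690, 2026.

\bibitem{Halin}
R.~Halin.
Tree-partitions of infinite graphs.
\emph{Discrete Mathematics}, 97:203--217, 1991.

\bibitem{HR}
I.~Heinrich and S.~Ra{\ss}mann.
Twin-width of graphs with tree-structured decompositions.
In \emph{IPEC 2023}, volume 285 of \emph{LIPIcs}, pages 25:1--25:17, 2023. Full version: arXiv:2308.14677.

\bibitem{HNST}
K.~Hendrey, S.~Norin, R.~Steiner, and J.~Turcotte.
Twin-width of sparse random graphs.
arXiv:2312.03688, 2023.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{JP}
H.~Jacob and M.~Pilipczuk.
Bounding twin-width for bounded-treewidth graphs, planar graphs, and bipartite graphs.
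In \emph{WG 2022}. arXiv:2201.09749.

\bibitem{Ramsey}
F.~P. Ramsey.
On a problem of formal logic.
\emph{Proceedings of the London Mathematical Society (2)}, 30:264--286, 1930.

\bibitem{Seese}
D.~Seese.
Tree-partite graphs and the complexity of algorithms.
In \emph{FCT 1985}, volume 199 of \emph{Lecture Notes in Computer Science}, pages 412--421, 1985.

\bibitem{Wood}
D.~R. Wood.
On tree-partition-width.
\emph{European Journal of Combinatorics}, 30:1245--1253, 2009.

\end{thebibliography}

\end{document}
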